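# The Eisenbud–Huneke–Ulrich conjecture in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I\subset K[x_1,\dots,x_n]$ be an $\mathfrak m$-primary ideal generated in degree $d$ whose resolution is linear for $p\ge1$ steps. Eisenbud, Huneke and Ulrich conjectured that $I^t=\mathfrak m^{td}$ for $t\ge (n-1)/p$. Yang recently proved this in characteristic zero. We prove it over every field, as a case of a regularity bound for all powers of $\mathfrak m$-primary ideals in any standard graded algebra. We also extend the result to ideals of dimension one, and we prove for such $\mathfrak m$-primary $I$ the lower bound on the number of generators predicted by Yang. These last two results are new in characteristic zero as well.

## 1. Introduction

Let $K$ be a field, $S=K[x_1,\dots,x_n]$ with $n\ge2$, and $\mathfrak m=(x_1,\dots,x_n)$. Ideals are homogeneous, proper and nonzero. For a graded module $M$ put
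$$\operatorname{end}M=\sup\{j:M_j\ne0\},\qquad \tau_i(M)=\operatorname{end}\operatorname{Tor}_i(M,K).$$
An ideal $I$ generated in degree $d$ is *linear for $p$ steps* if $\tau_i(I)\le d+i$ for $0\le i\le p$. For $p=1$ this means that $I$ is linearly presented.

**Conjecture** ([EHU, Conjecture 1.4]; the case $p=1$ is due to Eisenbud and Ulrich). *If $I$ is $\mathfrak m$-primary, generated in degree $d$ and linear for $p\ge1$ steps, then $I^t=\mathfrak m^{td}$ for all $t\ge(n-1)/p$.*

### Previous results

Over an arbitrary field, [EHU] proves the equality for $t\gg0$, and proves the conjecture for monomial ideals and for $p\ge(n-1)/2$.

Over $\mathbb C$, Yang obtained an effective bound on $t$ [Y1], then the case $p=1$ [Y2], and finally the whole conjecture [Y3]. The last paper needs only *virtual* linearity, meaning that the linear strand is exact in the relevant range after sheafification. Its proof splits Schur complexes off tensor powers, which requires dividing by $t!$. For smaller powers, [Y1, Theorem 1.3 and Lemma 2.2] give
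$$\operatorname{reg}I^t\le td+(d-1)\left\lceil \frac{n-1-p}{p+1}\right\rceil .$$

### New results

**Theorem A.** *Let $K$ be any field. Let $I\subset S$ be $\mathfrak m$-primary, generated in degree $d$ and linear for $p\ge1$ steps. For every $t\ge1$,*
$$\operatorname{reg}I^t\le td+(d-1)\max\left\{0,\left\lceil\frac{n-1-tp}{p+1}\right\rceil\right\}.$$
*In particular $I^t=\mathfrak m^{td}$ for $t\ge(n-1)/p$, so the conjecture holds in every characteristic.*

This follows from Theorem 4.1, which allows any standard graded ring and needs no linearity. That theorem also gives a regularity formula conjectured in the arXiv version of [EHU] (Corollary 4.2).

When $\dim S/I=1$, it was known that $I^2$ has a linear resolution if $p\ge(n-1)/2$ [EHU, Theorem 1.3]. To my knowledge, for smaller $p$ it was not known that any power of $I$ must have a linear resolution; compare the list of known cases in [EHU2, §2].

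**Theorem B.** *Let $I\subset S$ be generated in degree $d$ and linear for $p\ge1$ steps, with $\dim S/I\le1$. Let $t\ge(n-1)/p$. If $p=1$, assume that $t!\ne0$ in $K$. Then $I^t$ has a linear resolution.*

This fails in dimension two (Example 5.2).

Eisenbud, Huneke and Ulrich also asked for lower bounds, depending on $p$, on the minimal number of generators $\mu(I)$.

**Theorem C.** *Let $K$ be any field. Let $I\subset S$ be $\mathfrak m$-primary, generated in degree $d$ and linear for $p$ steps, where $1\le p\le n-1$. Then*
$$\mu(I)\ge\binom{d+p}{p}+(n-1-p)\binom{d+p-1}{p}.$$

This is the bound in [Y2, Conjecture 1.3]. It was known for $p\ge n-2$ [EHU, Proposition 11.1], and over $\mathbb C$ for $p=1$ or $d=2$ [Y2]. The general bound in [EHU] and [Y2] has $p+1$ in place of $\binom{d+p-1}{p}$. Yang states his conjecture for virtually linear ideals. That larger class is not treated in this paper.

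### Method

Our strategy resembles the one that Hassanzadeh [H, §§2–3] used for residual intersections. He replaces an inaccessible resolution by a complex built from tensor products, and locates the module of interest in its homology. He then bounds the regularity by the twists in the free tail, using the two Čech spectral sequences.

Our complex is a tensor power of a truncated resolution of $S/I$. Such tensor powers also appear in [Y3]. The new ingredient is Lemma 3.1, which exhibits $I^{k-1}/I^k$ as a quotient of the $(k-1)$-st homology. It uses explicit cycles and no division.

## 2. Bounding homology by twists

In §§2–4, $R$ is a standard graded $K$-algebra of dimension $n\ge1$ with homogeneous maximal ideal $\mathfrak m$. Tensor products and Tor are over $R$. Chain maps preserve the internal degree. We use
$$\operatorname{reg}M=\max_i\,\bigl(\operatorname{end}H^i_{\mathfrak m}(M)+i\bigr).$$

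The first lemma is a spectral sequence argument like that of [H, §3], for complexes that are not acyclic. Arguments of this type go back to [GLP]; see also [EHU, §2].

**Lemma 2.1.** *Let $X$ be a bounded complex of finitely generated graded free $R$-modules, with $X_j$ generated in degrees $\le c+j$ for all $j$. Suppose that $\dim H_j(X)\le1$ for $j<N$. If $i\in\{0,1\}$ and $j+n-i\le N$, then*
$$\operatorname{end}H^i_{\mathfrak m}(H_j(X))\le\operatorname{reg}R+c+j-i.$$

*Proof.* Let $\mathbb H^q$ be the cohomology of the tensor product of $X$ with the Čech complex of $\mathfrak m$. By one spectral sequence, $\mathbb H^q$ is filtered by subquotients of the modules $H^l_{\mathfrak m}(X_{l-q})$. Each of these vanishes in degrees above $(\operatorname{reg}R-l)+(c+l-q)$. Hence $\operatorname{end}\mathbb H^q\le\operatorname{reg}R+c-q$.

The other spectral sequence is $E_2^{i,-j}=H^i_{\mathfrak m}(H_j(X))\Rightarrow\mathbb H^{i-j}$. No differential enters $E_s^{i,-j}$ for $s\ge2$, because $i\le1$. The outgoing differential lands in a subquotient of $H^{i+s}_{\mathfrak m}(H_{j+s-1}(X))$.

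If $j+s-1<N$, this module is zero because $i+s\ge2$. Otherwise $i+s\ge i+N-j+1>n$, and it is zero again. So $H^i_{\mathfrak m}(H_j(X))$ is a subquotient of $\mathbb H^{i-j}$. ∎

Fix an ideal $I\subset R$ and put $A=R/I$. Let $F$ be the minimal graded free resolution of $A$, with $F_0=R$. Write $F_{\le a}$ for the subcomplex $F_a\to\dots\to F_0$, and set
$$d_j=\max_{0\le i\le j}\bigl(\tau_i(I)-i\bigr)\ge1.$$

**Lemma 2.2.** *Let $X=F_{\le j_1+1}\otimes\dots\otimes F_{\le j_r+1}$, where all $j_l\ge0$. Put $c=\sum_l(d_{j_l}-1)$ and $N=\sum_l(j_l+1)$. Then $X_i$ is generated in degrees $\le c+i$, and $H_i(X)$ is supported in $V(I)$ for $i<N$.*

*Proof.* For $0\le i\le j+1$, the module $F_i$ is generated in degrees $\le d_j-1+i$. This gives the first assertion.

At a prime $\mathfrak p\not\supseteq I$, the complex $F_{\mathfrak p}$ is split exact. Thus $(F_{\le a})_{\mathfrak p}$ is homotopy equivalent to a free module placed in homological degree $a$. Therefore $X_{\mathfrak p}$ has homology only in degree $N$. ∎

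## 3. A splitting that respects truncation

Let $P=F/F_0$, and let $q:F\to P$ be the projection. The complex $P$ is a free resolution of $I$ starting in homological degree $1$.

**Lemma 3.1.** *For each $k\ge1$ there is a chain map $\sigma:P^{\otimes(k-1)}\otimes F\to F^{\otimes k}$ such that:*

1. *$(q^{\otimes(k-1)}\otimes\mathrm{id})\circ\sigma=\mathrm{id}$;*
2. *for $s\ge0$, $\sigma$ maps the term of homological degree $k-1+s$ into $(F_{\le s+2})^{\otimes k}$.*

*Proof.* Choose a chain map $m:F\otimes F\to F$ with $m(1\otimes y)=y$ for all $y$. It exists by the usual inductive lifting of $A\otimes A\cong A$, since the subcomplex $F_0\otimes F$ has a free complement in each term of $F\otimes F$. We do not need $m$ to be associative or commutative.

The chain map $F\to F\otimes F$ given by $u\mapsto u\otimes1-1\otimes u$ vanishes on $F_0$. So it induces a chain map $\delta:P\to F\otimes F$. Define $\sigma$ as the composite
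$$P^{\otimes(k-1)}\otimes F\xrightarrow{\ \delta^{\otimes(k-1)}\otimes\mathrm{id}\ }(F\otimes F)^{\otimes(k-1)}\otimes F=F\otimes(F\otimes F)^{\otimes(k-1)}\xrightarrow{\ \mathrm{id}\otimes m^{\otimes(k-1)}\ }F^{\otimes k}.$$
The middle equality only moves parentheses.

Take $u_i\in F_{a_i}$ with $a_i\ge1$, and $y\in F_b$. Then $\sigma(u_1\otimes\dots\otimes u_{k-1}\otimes y)$ is a signed sum of $2^{k-1}$ pure tensors. In each of them, every $u_i$ is sent to slot $i$ or to slot $i+1$, and $y$ is sent to slot $k$. The entries of a slot are combined by $m$.

(1) Suppose some $u_i$ is sent to slot $i+1$, and take the least such $i$. Then slot $i$ contains $1\in F_0$, which $q$ kills. The only remaining term is $u_1\otimes\dots\otimes u_{k-1}\otimes y$.

(2) In homological degree $k-1+s$ we have $\sum_i(a_i-1)+b=s$. Each slot receives at most two of the elements $u_1,\dots,u_{k-1},y$. So its homological degree is at most $s+2$. ∎

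The bound in (2) does not depend on $k$. This is why a fixed truncation of $F$ controls every power of $I$.

**Proposition 3.2.** *Let $p,k\ge1$ and $G=F_{\le p+1}$. Let $X=G^{\otimes k}\otimes X'$, where $X'$ is a possibly empty tensor product of truncations of $F$.*

*(a) The module $I^{\otimes(k-1)}\otimes A$ is a quotient of $H_{k-1}(X)$.*

*(b) If $p\ge2$, it is a direct summand of $H_{k-1}(X)$, and $\operatorname{Tor}_1(I^{\otimes(k-1)},A)$ is a quotient of $H_k(X)$.*

*Proof.* Put $Q=P^{\otimes(k-1)}$. This free complex starts in degree $k-1$, and $Q_k\to Q_{k-1}$ is a presentation of $I^{\otimes(k-1)}$. Hence $H_{k-1}(Q\otimes A)=I^{\otimes(k-1)}\otimes A$, and $H_k(Q\otimes A)$ surjects onto $\operatorname{Tor}_1(I^{\otimes(k-1)},A)$.

Define $\pi:X\to Q\otimes A$ by applying $q$ to the first $k-1$ factors and the augmentation $\varepsilon:F\to A$ to all the others. Let $z\in(Q\otimes F)_{k-1+s}$ with $0\le s\le p-1$. By Lemma 3.1, the element $\sigma(z)\otimes1$ lies in $X$, and
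$$\pi(\sigma(z)\otimes1)=(\mathrm{id}\otimes\varepsilon)(z).$$
If $z$ is a cycle, so is $\sigma(z)\otimes 1$. Since $\mathrm{id}\otimes\varepsilon:Q\otimes F\to Q\otimes A$ is a quasi-isomorphism, $H_{k-1+s}(\pi)$ is surjective for $0\le s\le p-1$. This proves (a) and the second part of (b).

If $p\ge2$, the map $z\mapsto\sigma(z)\otimes1$ takes values in $X$ in both degrees $k-1$ and $k$. It therefore induces a map $H_{k-1}(Q\otimes F)\to H_{k-1}(X)$, which splits $H_{k-1}(\pi)$. ∎

## 4. Powers of $\mathfrak m$-primary ideals

**Theorem 4.1.** *Let $R$ be a standard graded $K$-algebra of dimension $n\ge1$, and let $I$ be $\mathfrak m$-primary. Let $p,t\ge1$, $e\ge0$ and $j_1,\dots,j_e\ge0$ satisfy*
$$tp+\sum_{l=1}^e(j_l+1)\ge n-1.$$
*Then*
$$\operatorname{end}(R/I^t)<\operatorname{reg}R+t\,d_p+\sum_{l=1}^e(d_{j_l}-1).$$

*Proof.* Take
$$X=(F_{\le p+1})^{\otimes t}\otimes F_{\le j_1+1}\otimes\dots\otimes F_{\le j_e+1}.$$
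The constants of Lemma 2.2 are
$$c=t(d_p-1)+\sum_l(d_{j_l}-1),\qquad N=t(p+1)+\sum_l(j_l+1)\ge n+t-1.$$

Let $1\le k\le t$. Then $k-1+n\le N$. By Lemma 2.2, $H_{k-1}(X)$ has finite length, so Lemma 2.1 with $i=0$ gives
$$\operatorname{end}H_{k-1}(X)\le\operatorname{reg}R+c+k-1<\operatorname{reg}R+c+t.$$
By Proposition 3.2(a) there are surjections
$$H_{k-1}(X)\twoheadrightarrow I^{\otimes(k-1)}\otimes A\twoheadrightarrow I^{k-1}/I^k.$$
The modules $I^{k-1}/I^k$ for $1\le k\le t$ are the factors of a filtration of $R/I^t$. Thus $\operatorname{end}(R/I^t)<\operatorname{reg}R+c+t$, which is the stated bound. ∎

**Proof of Theorem A.** Here $\operatorname{reg}S=0$, $d_p=d$ and $\operatorname{reg}I^t=\operatorname{end}(S/I^t)+1$. Apply Theorem 4.1 with all $j_l=p$ and
$$e=\max\{0,\lceil(n-1-tp)/(p+1)\rceil\}.$$
If $tp\ge n-1$, then $e=0$, so $\mathfrak m^{td}\subseteq I^t$. The reverse inclusion is clear. ∎

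The next inequality is the final displayed formula of Conjecture 1.4 in the arXiv version of [EHU].

**Corollary 4.2.** *Let $I\subset S$ be any $\mathfrak m$-primary ideal. If $p,t\ge1$ and $tp\le n-1$, then*
$$\operatorname{reg}I^t\le t\,\tau_p(I)+(n-1-tp)\,\tau_0(I)-(n-1).$$

*Proof.* The dual of $F$ is again a minimal resolution, so $\tau_0(I)<\dots<\tau_{n-1}(I)$. Hence $d_p=\tau_p(I)-p$. Apply Theorem 4.1 with $e=n-1-tp$ and all $j_l=0$. ∎

**Example 4.3 (sharpness).** We use the truncation principle of [EHU]. Let $a\ge2$, $J=(x_1^a,\dots,x_n^a)$, $d=(p+1)(a-1)+1$ and $I=J\cap\mathfrak m^d$.

For $i\le p$ we have $\tau_i(J)\le(i+1)a\le d+i$. Also $\tau_{i+1}(J/I)\le d+i$, because $J/I$ vanishes in degrees $\ge d$. So $I$ is linear for $p$ steps.

Now $I^t=J^t\cap\mathfrak m^{td}$ and $\operatorname{end}(S/J^t)=(t-1)a+n(a-1)$. Hence
$$\operatorname{reg}I^t=td+(d-1)\max\left\{0,\frac{n-1-tp}{p+1}\right\}.$$
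Thus the threshold $(n-1)/p$ cannot be lowered, and the bound in Theorem A is attained whenever $p+1$ divides $n-1-tp$.

## 5. Ideals of dimension one

Assume the hypotheses of Theorem B. Put $G=F_{\le p+1}$ and $X=G^{\otimes t}$.

**Lemma 5.1.** *There are finitely generated graded modules $M_0=S,M_1,\dots,M_t$ and maps $\lambda_k:M_k\to M_{k-1}$ such that:*

1. *$\operatorname{coker}\lambda_k$ is a direct summand of $H_{k-1}(X)$;*
2. *$\ker\lambda_k$ is a quotient of $H_k(X)$;*
3. *the composite $M_t\to S$ has image $I^t$, and its kernel is supported in $V(I)$.*

*Proof.* **Case $p\ge2$.** Take $M_k=I^{\otimes k}$, with $\lambda_k$ induced by the inclusion $I\subset S$ in the last factor. Its cokernel is $I^{\otimes(k-1)}\otimes A$ and its kernel is $\operatorname{Tor}_1(I^{\otimes(k-1)},A)$. Proposition 3.2(b) gives (1) and (2), and (3) is clear.

**Case $p=1$.** Here we use an exterior power of a complex, as in Yang's papers. Take $M_k=\operatorname{Sym}^kI$, and write $[f]$ for $f\in I$ viewed in $M_1$. Since $f[g]=g[f]$, the formula
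$$\lambda_k([f_1]\cdots[f_k])=f_1[f_2]\cdots[f_k]$$
is well defined, and (3) holds. Fix $k\le t$, and let $D$ be the complex $\lambda_k:M_k\to M_{k-1}$ in homological degrees $k$ and $k-1$.

Let $Y=\bigwedge^kG$ be the quotient of $G^{\otimes k}$ by the relations $uv=-(-1)^{|u||v|}vu$ on adjacent factors, where $|u|$ is the homological degree. Since $k!$ is invertible, $Y$ is a direct summand of $G^{\otimes k}$. Write $\epsilon$ for the generator of $G_0$; for $k\ge2$ we have $\epsilon^2=0$. Then $Y$ starts in degree $k-1$, and
$$Y_{k-1}=\epsilon\operatorname{Sym}^{k-1}F_1,\qquad Y_k=\operatorname{Sym}^kF_1\ \oplus\ \epsilon\,(F_2\otimes\operatorname{Sym}^{k-2}F_1).$$
For $v_i\in F_1$, $w\in F_2$ and $u\in\operatorname{Sym}^{k-2}F_1$, the differential is
$$\partial(v_1\cdots v_k)=\epsilon\sum_i(\partial v_i)\,v_1\cdots\widehat{v_i}\cdots v_k,\qquad\partial(\epsilon wu)=\epsilon(\partial w)u.$$

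Define $\alpha:Y\to D$ as follows. On $Y_{k-1}$ it is the natural surjection. On $\operatorname{Sym}^kF_1$ it is $k$ times the natural surjection. On all other summands it is zero. The displayed formulas give $\alpha\partial=\lambda_k\alpha$ on $Y_k$. Also $\alpha\partial=0$ on $Y_{k+1}$, since the $\operatorname{Sym}^kF_1$-component of a boundary lies in $(\partial F_2)\operatorname{Sym}^{k-1}F_1$. So $\alpha$ is a chain map.

It is surjective, and its kernel in degree $k-1$ is the image of the second summand of $Y_k$. Thus $H_{k-1}(\ker\alpha)=0$. Hence $\alpha$ is bijective on $H_{k-1}$ and surjective on $H_k$.

Next define $\beta:G\otimes D\to D$ to be the identity on $G_0\otimes D$, to send $v\otimes y\in F_1\otimes M_{k-1}$ to $[\partial v]y$, and to be zero elsewhere. It is a chain map because $\partial^2=0$ and
$$\lambda_k([f]y)=fy,\qquad [f]\lambda_k(y')=fy'\qquad(f\in I,\ y\in M_{k-1},\ y'\in M_k).$$

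Put $Z=G^{\otimes(t-k)}\otimes Y$, a direct summand of $X$. Iterating $\beta$ extends $\alpha$ to a chain map $Z\to D$. So $H_k(Z)$ surjects onto $H_k(D)=\ker\lambda_k$, which proves (2). Since $I$ kills $\operatorname{coker}\lambda_k$, right exactness gives
$$H_{k-1}(Z)=A^{\otimes(t-k)}\otimes\operatorname{coker}\lambda_k=\operatorname{coker}\lambda_k,$$
which proves (1). ∎

**Proof of Theorem B.** Lemma 2.2 applies to $X$ with $c=t(d-1)$ and $N=t(p+1)\ge n+t-1$. In particular $\dim H_j(X)\le1$ for $j\le t$. For $1\le k\le t$, Lemma 2.1 gives
$$\operatorname{reg}H_{k-1}(X)\le td-1,\qquad\operatorname{end}H^1_{\mathfrak m}(H_k(X))\le td-1.$$

Put $\rho(M)=\max_{i\ge1}(\operatorname{end}H^i_{\mathfrak m}(M)+i)$. If $M\to M'$ is surjective and its kernel has dimension $\le1$, then $H^i_{\mathfrak m}(M)\to H^i_{\mathfrak m}(M')$ is surjective for $i\ge1$. Hence $\rho(M')\le\rho(M)$. Parts (1) and (2) of Lemma 5.1 now give
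$$\operatorname{reg}(\operatorname{coker}\lambda_k)\le td-1,\qquad\rho(\ker\lambda_k)\le td.$$

The long exact sequences of local cohomology give
$$\rho(\operatorname{im}\lambda_k)\le\max\{\rho(M_{k-1}),\ \operatorname{reg}(\operatorname{coker}\lambda_k)+1\},$$
$$\rho(M_k)\le\max\{\rho(\ker\lambda_k),\ \rho(\operatorname{im}\lambda_k)\}.$$
Starting from $\rho(S)=0$, induction yields $\rho(M_t)\le td$. By Lemma 5.1(3), $\rho(I^t)\le td$.

Since $H^0_{\mathfrak m}(I^t)=0$, we get $\operatorname{reg}I^t\le td$. As $I^t$ is generated in degree $td$, its resolution is linear. ∎

I do not know whether the assumption on the characteristic is needed when $p=1$ and $\dim S/I=1$. The assumption on the dimension is needed.

**Example 5.2** (see [CH]). Let $I=(x^2z,\ xz^2,\ xzw,\ x^2y,\ yz^2)\subset K[x,y,z,w]$, so that $\dim S/I=2$. In the given order the successive colon ideals are $(x)$, $(x,z)$, $(z)$ and $(x)$. Thus $I$ has a linear resolution.

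The only minimal monomial generators of $I^2$ dividing $x^2y^2z^2w^2$ are $x^2y^2z^2$ and $x^2z^2w^2$. So $I^2$ is generated in degree $6$ and has a minimal first syzygy of degree $8$.

## 6. The number of generators

We again replace the nonlinear part of $F$ by a complex with known twists. The first new term recovers the global generation of the higher syzygy bundle proved in [Y2]. We then tensor with one of the supernatural bundles of Eisenbud and Schreyer [ES].

**Proof of Theorem C.** Let $f_1,\dots,f_\mu$ be minimal generators of $I$. Multiplication by $f_l$ is null-homotopic on $F$. Choose homotopies $h_l$ of internal degree $d$ with $\partial h_l+h_l\partial=f_l$.

We build a complex $L$. Put $L_j=F_j$ for $j\le p+1$, and keep the maps $h_l:L_j\to L_{j+1}$ for $j\le p$. For $j\ge p+1$, define inductively
$$L_{j+1}=L_j(-d)^{\oplus\mu}.$$
Let $h_l:L_j\to L_{j+1}$ be the inclusion of the $l$-th summand, and set
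$$\partial(h_lu)=f_lu-h_l\partial u.$$
The homotopy identity on $L_{j-1}$ gives $\partial h_l\partial u=f_l\partial u$, so $\partial^2=0$. Thus $L$ is a complex on which every $f_l$ is null-homotopic.

We have $L_0=S$ and $L_1=S(-d)^\mu$. For $i\ge1$, the module $L_{i+1}$ is a sum of copies of $S(-d-b_i)$, where
$$b_i=i\quad(i\le p),\qquad b_i=p+(i-p)d\quad(i\ge p).$$

Let $\nu:(\mathbb P^1)^{n-1}\to\mathbb P^{n-1}$ be the finite morphism given by multiplying $n-1$ binary linear forms. It satisfies $\nu^*\mathcal O(1)=\mathcal O(1,\dots,1)$. Put
$$\mathcal E=\nu_*\mathcal O(b_1-1,\dots,b_{n-1}-1).$$
The sheaf $\mathcal O_{\mathbb P^1}(-1)$ has no cohomology. By the Künneth formula, $\mathcal E(-b_i)$ therefore has no cohomology for $1\le i\le n-1$. Also $h^0(\mathcal E(a))=\prod_{i=1}^{n-1}(b_i+a)$ for $a\ge0$.

Consider the complex $\mathcal C=\widetilde L\otimes\mathcal E(d)$ on $\mathbb P^{n-1}$. It is exact, because the $f_l$ act null-homotopically and have no common zero. Let $\mathcal Z_i=\ker(\mathcal C_i\to\mathcal C_{i-1})$. Since $H^i(\mathcal C_{i+1})=0$ for $1\le i\le n-1$, we get injections
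$$H^1(\mathcal Z_1)\hookrightarrow H^2(\mathcal Z_2)\hookrightarrow\dots\hookrightarrow H^n(\mathcal Z_n)=0.$$
So $H^0(\mathcal E)^{\oplus\mu}\to H^0(\mathcal E(d))$ is surjective. Comparing dimensions, and telescoping the factors with $i>p$, gives
$$\mu\ge\prod_{i=1}^{n-1}\frac{b_i+d}{b_i}=\binom{d+p}{p}\,\frac{p+(n-p)d}{p+d}=\binom{d+p}{p}+(n-1-p)\binom{d+p-1}{p}.\qquad∎$$

## References

[CH] A. Conca and J. Herzog, *Castelnuovo–Mumford regularity of products of ideals*, Collect. Math. 54 (2003).

[EHU] D. Eisenbud, C. Huneke and B. Ulrich, *The regularity of Tor and graded Betti numbers*, Amer. J. Math. 128 (2006); arXiv:math/0405373. The conjectures are numbered differently in the two versions.

[EHU2] D. Eisenbud, C. Huneke and B. Ulrich, *Residual intersections and linear powers*, arXiv:2001.05089.

[ES] D. Eisenbud and F.-O. Schreyer, *Betti numbers of graded modules and cohomology of vector bundles*, J. Amer. Math. Soc. 22 (2009).

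[GLP] L. Gruson, R. Lazarsfeld and C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. 72 (1983).

[H] S. H. Hassanzadeh, *Cohen–Macaulay residual intersections and their Castelnuovo–Mumford regularity*, arXiv preprint (2009); Trans. Amer. Math. Soc. 364 (2012).

[Y1] F. Yang, *Higher syzygy bundles and the Eisenbud–Huneke–Ulrich conjecture*, arXiv:2606.14596.

[Y2] F. Yang, *The Eisenbud–Huneke–Ulrich conjecture and bounds on minimal generators*, arXiv:2609.12302.

[Y3] F. Yang, *A proof of the Eisenbud–Huneke–Ulrich conjecture*, arXiv:2609.25385.
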